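\documentclass[aps,prd,nofootinbib,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Geff}{\Gamma_{\rm eff}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Gravitational waves from compact binaries: A second-order effective Fisher matrix with proven error bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ambiguity function of an inspiralling binary has structure on many scales, only some of them observable. Cho, Ochsner, O'Shaughnessy, Kim and Lee therefore proposed to forecast measurement accuracy with an effective Fisher matrix, fitted to that function. Their procedure comes with no error bound, and its result depends on how the fit is made. In this paper we bound the error and determine the right fit. If two signal families have mismatches $\rho^2(1-P)$ whose difference has range $\epsilon$, we prove that their noise-averaged posterior covariances agree within a factor $e^{2\epsilon}$, or $e^{\epsilon/2}$ after averaging over sources. Both constants are optimal. We then construct an effective Fisher matrix whose error is of second order in the fit residual, with explicit constants and no smoothness assumption. The standard Fisher matrix, the original fit and even the exact zero-noise posterior all have first-order errors. When the ambiguity function depends only on parameter differences, our matrix is the only least-squares fit with second-order accuracy, and it is equivalent to a simple rule: halve the covariance of the zero-noise posterior at amplitude $\rho/\sqrt2$. As examples, we treat smooth waveforms, abruptly terminated waveforms and higher harmonics.
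\end{abstract}
\maketitle

\section{Introduction}

Forecasts for gravitational wave detectors ask how wide the posterior of a given source will typically be. A natural answer is $\Sigma$, the posterior covariance averaged over noise realizations. Computing $\Sigma$ directly takes one full inference per realization, so it is usually replaced by the inverse Fisher matrix or by the covariance of a zero-noise posterior.

Cho et al.~\cite{Cho13} observed that the Fisher matrix responds to features of the ambiguity function $P$ that are too fine to be seen at signal-to-noise ratio (SNR) $\rho$. They instead fitted a quadratic to $P$ on the region $1-P\lesssim1/\rho^2$, and used the resulting effective Fisher matrix to study higher harmonics in black hole-neutron star binaries. Their fitted coefficients change by up to about 20\% with the fitting region, and with the choice between a fixed and a free peak value $P_{\max}$. It has remained unknown which choice is right, and how close any of these fits comes to $\Sigma^{-1}$.

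In this paper we answer both questions. Section~\ref{sec:signals} fixes the notation. In Section~\ref{sec:main} we prove a sharp bound on the effect of fine-scale structure (Theorem~\ref{th:stab}). We then define a new effective Fisher matrix and show that its error is quadratic in the fit residual (Theorem~\ref{th:main}), which is our main result. Theorem~\ref{th:root} recasts it as a correction to zero-noise forecasts, and Theorem~\ref{th:unique} shows that no other least-squares fit is as accurate. Section~\ref{sec:results} gives applications. Technical steps are proved in the appendices. All results are analytic.

\subsection{Context and prior work}

The effective Fisher matrix has been tested numerically against Monte Carlo posteriors~\cite{OSh14} and against analytic Fisher matrices~\cite{ChoLee}. We know of no previous error bound for it.

Expansions in $1/\rho$ correct the Fisher matrix using higher derivatives of the waveform~\cite{Val08,Vit10}. They are asymptotic, and they do not apply to rough signals such as the terminated inspirals of~\cite{Man14}. Bayesian lower bounds hold at any SNR but are one-sided~\cite{Nic98}. Other forecasts use the zero-noise posterior~\cite{Nis10} or its DALI expansion~\cite{Sel14,Bar26}. Vallisneri~\cite{Val11} stressed that the zero-noise posterior need not be representative, and derived the sampling distribution of the maximum-likelihood point, which is a different quantity from $\Sigma$.

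Gaussian averages of derivatives are familiar from variational inference~\cite{Opp09} and posterior linearization~\cite{Gar15}. Finite-sample error bounds exist for variational and Laplace approximations~\cite{Kat24,Kas22}. Those bounds concern one data set and assume smoothness. The average over noise leads to a different smoothing prescription.

Our tool, Gaussian interpolation with replicas, comes from spin glass theory~\cite{Gue02,Tal11}. So does the practice of treating the true parameter as one more posterior sample (the Nishimori identity; see~\cite{Lel19}). Lemma~\ref{lem:interp} is a version of a standard formula. The new contributions are the bounds and the constructions drawn from it.

\section{Signals and coordinates}
\label{sec:signals}

\subsection{Waveforms and noise}

Signals $h(\lambda)$ lie in a real separable Hilbert space with the noise-weighted inner product $(a|b)$. For the network of~\cite{Cho13} this is the real part of the complex overlap. The data are $h(\lambda_0)+n$, where $n$ is centered Gaussian noise with $\E\,(n|a)(n|b)=(a|b)$. We require only that $h$ be measurable, so precession and higher harmonics are allowed. Define the mismatch
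\begin{equation}
V(\lambda,\lambda')=\tfrac12\|h(\lambda)-h(\lambda')\|^2 .
\end{equation}
For signals of equal strength, $V=\rho^2(1-P)$, with $P$ the normalized overlap. We keep time and polarization as parameters and do not maximize over them. We call $V$ \emph{stationary} if it depends only on $\delta=\lambda-\lambda'$.

Brackets $\av{\cdot}$ denote the posterior average, and $\Sigma=\E\,{\rm Cov}(\lambda\,|\,{\rm data})$. For a real function $\theta(\lambda)$, such as the chirp mass, put
\begin{equation}
\xi=\theta-\av{\theta},\qquad v=\av{\xi^2},\qquad S=\E\,v .
\end{equation}
Thus $S=a^T\Sigma a$ when $\theta=a\cdot\lambda$. We write $\bar S$ for the average of $S$ over injections $\lambda_0$ drawn from the prior.

\subsection{Local coordinates}

Let $\lambda\in\Lambda\subset\mathbb R^d$, and let $\Gamma$ be any positive definite trial matrix, for example the Fisher matrix or the fit of~\cite{Cho13}. In the coordinates $x=\Gamma^{1/2}(\lambda-\lambda_0)$ the residual of the trial quadratic is
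\begin{equation}
R(x,y)=V(x,y)-\tfrac12|x-y|^2 .
\label{eq:res}
\end{equation}
Matrix errors will be stated in these coordinates, so they are relative errors. We use the operator norm $\|\cdot\|$ and the trace norm $\|\cdot\|_1$. Throughout, $X\sim N(0,2I)$.

\section{Distinguishing signal families}
\label{sec:main}

\subsection{Likelihood}

Put $g(\lambda)=h(\lambda)-h(\lambda_0)$. Up to a factor independent of $\lambda$, the likelihood is
\begin{equation}
L(\lambda)=\exp\left[(n|g(\lambda))-\tfrac12\|g(\lambda)\|^2\right],\qquad
(g(\lambda)|g(\lambda'))=V(\lambda,\lambda_0)+V(\lambda',\lambda_0)-V(\lambda,\lambda').
\label{eq:L}
\end{equation}
The distribution of the posterior therefore depends on the signals only through $V$.

Consider two families $h^{(0)}$ and $h^{(1)}$ with the same parameters and prior, and let $R=V^{(1)}-V^{(0)}$. Equation~(\ref{eq:res}) is the case $h^{(0)}(x)=x$. For $0\le t\le1$, the family $\sqrt{1-t}\,h^{(0)}\oplus\sqrt t\,h^{(1)}$ has mismatch $V^{(0)}+tR$. Let $\lambda_1,\lambda_2,\dots$ be independent samples from one realization of its posterior. Write $\Phi_t[F]=\E\av{F}$ and $R_{ij}=R(\lambda_i,\lambda_j)$, where the index $0$ denotes the injection.

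\begin{lemma}\label{lem:interp}
For a proper prior, bounded signals and bounded $F(\lambda_1,\dots,\lambda_k)$, we have $d\Phi_t[F]/dt=\Phi_t[FD_k]$, where
\begin{equation}
D_k=-\sum_{i=1}^kR_{i0}+kR_{k+1,0}-\sum_{1\le i<j\le k}R_{ij}+k\sum_{i=1}^kR_{i,k+1}-\frac{k(k+1)}2R_{k+1,k+2}.
\label{eq:D}
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{ap:interp}. Let $\epsilon=\sup R-\inf R$. The positive coefficients in Eq.~(\ref{eq:D}) sum to $k(k+1)$ and the negative ones to $-k(k+1)$, so
\begin{equation}
|D_k|\le k(k+1)\,\epsilon .
\label{eq:Dbound}
\end{equation}
If $\lambda_0$ is drawn from the prior, then given the data it is one more posterior sample. We may then replace $R_{i0}$ by $R_{i,k+1}$ and $R_{k+1,0}$ by $R_{k+1,k+2}$. This turns $D_k$ into
\begin{equation}
\bar D_k=-\sum_{1\le i<j\le k}R_{ij}+(k-1)\sum_{i=1}^kR_{i,k+1}-\frac{k(k-1)}2R_{k+1,k+2},\qquad|\bar D_k|\le k(k-1)\,\epsilon .
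\label{eq:Dbar}
\end{equation}

\subsection{Fine-scale structure}

Let $S_t$ and $\bar S_t$ refer to the interpolating family, and let primes denote $d/dt$.

\begin{theorem}\label{th:stab}
For any proper prior, bounded signals and bounded $\theta$,
\begin{equation}
e^{-2\epsilon}S_0\le S_1\le e^{2\epsilon}S_0,\qquad
e^{-\epsilon/2}\bar S_0\le\bar S_1\le e^{\epsilon/2}\bar S_0 .
\label{eq:stab}
\end{equation}
Neither constant can be reduced. Moreover,
\begin{equation}
|S_1-S_0-S_0'|\le60\,\epsilon^2e^{2\epsilon}S_0,\qquad
|\bar S_1-\bar S_0-\bar S_0'|\le6\,\epsilon^2e^{\epsilon/2}\bar S_0 .
\label{eq:second}
\end{equation}
\end{theorem}

\emph{Proof.} We have $S_t=\Phi_t[Q]$, with $Q=\frac12(\theta_1-\theta_2)^2=\frac12\xi_1^2+\frac12\xi_2^2-\xi_1\xi_2$. Multiplying by $D_2$ and using $\av{\xi}=0$ gives
\begin{equation}
S_t'=\E\av{\xi_1\xi_2R_{12}}+\E\av{(\xi_1^2-v)(R_{12}-R_{10})}.
\label{eq:first}
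\end{equation}
A constant can be subtracted from $R$ in the first bracket, so its modulus is at most $\frac\epsilon2\av{|\xi|}^2$. Put $w=\av{\min(\xi^2,v)}$. The Cauchy--Schwarz inequality gives $v\av{|\xi|}^2\le w\av{\max(\xi^2,v)}\le2vw$, so this modulus is at most $\epsilon w$.

In the second bracket, $\xi_1^2-v$ has mean zero and $R_{12}-R_{10}$ has range at most $2\epsilon$. Its modulus is therefore at most $2\epsilon\av{(\xi^2-v)_+}=2\epsilon(v-w)$. Hence $|S_t'|\le2\epsilon S_t$.

On averaging over injections, the second term of Eq.~(\ref{eq:first}) vanishes by exchange of $\lambda_0$ and $\lambda_2$. Since $\av{|\xi|}^2\le v$, we get $|\bar S_t'|\le\epsilon\bar S_t/2$. Integration proves Eq.~(\ref{eq:stab}).

Next, $S_t''=\Phi_t[QD_2D_4]$, so Eq.~(\ref{eq:Dbound}) gives $|S_t''|\le120\epsilon^2S_t$. Let $c$ be the midpoint of the range of $R$. Then $\bar S_t'$ is the average of $(\theta_1-\theta_3)(\theta_2-\theta_4)(R_{12}-c)$, whose modulus has average at most $\epsilon\bar S_t$. Equation~(\ref{eq:Dbar}) with $k=4$ gives $|\bar S_t''|\le12\epsilon^2\bar S_t$. Taylor's theorem proves Eq.~(\ref{eq:second}).

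To see that $1/2$ is optimal, take two equally likely signals with $\theta=\pm1$, and raise their mismatch from $0$ to $\epsilon$. Equation~(\ref{eq:first}) gives $\bar S_0'=-\epsilon\bar S_0/2$.

For the constant $2$, take an injection of prior mass zero, one point of mass $p$ with $\theta=1$, and $N$ points of mass $(1-p)/N$ with $\theta=0$. Place their signals at the vertices of a regular simplex. Let $R=\epsilon$ between the first two points and between distinct members of the last $N$, and $R=0$ otherwise. For small $\epsilon$ the new distances again form a simplex. As the original simplex shrinks, the posterior tends to the prior, and
\[
\frac{S_0'}{\epsilon S_0}\to p(1-p)\Big(1-\frac1N\Big)-(1-2p)\Big[1+(1-p)\Big(1-\frac1N\Big)\Big].
\]
This tends to $-2$ as $p\to0$ and $N\to\infty$. \hfill$\square$

Theorem~\ref{th:stab} justifies the premise of~\cite{Cho13}, however rapidly the fine structure oscillates and however many parameters there are. For example, take $\rho=10$ and any change in $P$ of total range $2\times10^{-3}$. The source-averaged rms error of every parameter then changes by less than $5.2\%$.

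\subsection{Relevant scales and effective approach}

Equation~(\ref{eq:second}) shows that we gain an order of accuracy by absorbing $S_0'$ into the matrix. Let $\zeta_0,\zeta_1,\zeta_2$ be independent $N(0,\Gamma^{-1})$ vectors, and put $\lambda_i=\lambda_0+\zeta_0+\zeta_i$ for $i=1,2$. We define
\begin{equation}
\boxed{\;\Geff=\E\Big[\big(\Gamma\zeta_0\zeta_0^T\Gamma-\Gamma\big)\Big(V(\lambda_1,\lambda_0)-\tfrac12V(\lambda_1,\lambda_2)\Big)\Big].\;}
\label{eq:def}
\end{equation}
This is a Gaussian integral of the ambiguity function, with no waveform derivatives and no simulated data. If $V=\delta^TA\delta/2$, it returns $A$ for every trial matrix. When $\Lambda\ne\mathbb R^d$, we extend $R$ in any symmetric way that obeys Eq.~(\ref{eq:env}) below, and we require a stationary $R$ to be extended as a stationary function.

The definition has a simple reading. Let $\bar h(m)=\E\,h(m+\zeta_1)$ be the template smeared over the error ellipsoid. At fixed $m=\lambda_0+\zeta_0$, the second factor in Eq.~(\ref{eq:def}) averages to $\frac12\|\bar h(m)-h(\lambda_0)\|^2$. So $\Geff$ is the curvature of this smeared mismatch, averaged over the positions $m$ to which noise moves the peak.

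\begin{theorem}\label{th:main}
Let the prior be flat on $\Lambda$, and let $R$ be the residual in Eq.~(\ref{eq:res}).

(a) If $\Lambda=\mathbb R^d$ and $R$ has range $\epsilon\le1/10$, then in every dimension
\begin{equation}
\|\Sigma-\Geff^{-1}\|\le80\,\epsilon^2 .
\end{equation}
If $V$ is stationary, $80$ can be replaced by $8$.

(b) Suppose that $\Lambda$ contains the ball $|x|\le b$, that the posterior is proper, and that
\begin{equation}
|R(x,y)-c|\le\tfrac12\big[r(|x|)+r(|y|)\big]
\label{eq:env}
\end{equation}
for a constant $c$ and a nondecreasing function $r$ of polynomial growth. Put $r_b=r(\min(|X|,b))$ and $T=\E\av{|x|^2 1_{|x|>b}}$. Then
\begin{equation}
\|\Sigma-(2I-\Geff)\|_1\le480\,\E\big[|X|^2r_b^2e^{4r_b}\big]
+8\,\E\big[|X|^2\big(1+24r(|X|)\big)1_{|X|>b}\big]+8T .
\label{eq:local}
\end{equation}
Let $\nu(x)$ be the smaller of $1$ and the volume of $\{y\in\Lambda:V(x,y)\le1\}$. Then
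\begin{equation}
T\le e^3\int_{x\in\Lambda,\ |x|>b}\frac{|x|^2\,e^{-V(x,0)/8}}{\sqrt{\nu(x)\nu(0)}}\,dx .
\label{eq:tail}
\end{equation}
\end{theorem}

Part (b) covers realistic signals, whose mismatch saturates far from the peak. Its first term is quadratic in the residual. The other two account for distant parts of parameter space, including secondary maxima. With Eq.~(\ref{eq:tail}), the whole bound can be evaluated from $V$. The matrices $2I-\Geff$ and $\Geff^{-1}$ differ only at second order:
\begin{equation}
\Geff^{-1}-(2I-\Geff)=(\Geff-I)^2\,\Geff^{-1}.
\label{eq:inv}
\end{equation}

\emph{Proof.} We interpolate from $h^{(0)}(x)=x$, with $\theta=a\cdot x$ and $|a|=1$. At $t=0$ the posterior is $N(\zeta_0,I)$, its samples are $x_i=\zeta_0+\zeta_i$, and $S_0=1$. Put $z_i=a\cdot\zeta_i$. Symmetrizing Eq.~(\ref{eq:first}) in the two samples gives
\[
S_0'=\tfrac12\E\big[((z_1+z_2)^2-2)R_{12}\big]-\E\big[(z_1^2-1)R_{10}\big].
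\]
A common shift of $\zeta_1$ and $\zeta_2$ moves the samples exactly as a shift of $\zeta_0$ does. Differentiating the Gaussian densities twice along $a$, we may therefore replace both polynomials by $z_0^2-1$. The quadratic part of $V$ contributes $I$ to Eq.~(\ref{eq:def}), so
\begin{equation}
S_0'=-\E\big[(z_0^2-1)(R_{10}-\tfrac12R_{12})\big]=a^T(I-\Geff)\,a .
\label{eq:slope}
\end{equation}

For (a), Appendix~\ref{ap:growth} shows that Lemma~\ref{lem:interp} remains valid for the flat prior and for $F$ of polynomial growth. The estimates for $S_t$ in Theorem~\ref{th:stab} then give $\|\Geff-I\|\le2\epsilon$ and $\|\Sigma-(2I-\Geff)\|\le60\epsilon^2e^{2\epsilon}$. By Eq.~(\ref{eq:inv}), the total error is at most $[60e^{2\epsilon}+4/(1-2\epsilon)]\epsilon^2\le80\epsilon^2$.

Now let $V$ be stationary, and let $\mathcal L$ be the likelihood ratio against pure noise. The density of $x_1,\dots,x_k$ for an injection $x_0$ is the pure-noise average of $\prod_{i=0}^k\mathcal L(x_i)/(\int\mathcal L)^k$. It is symmetric in all $k+1$ points. It is also translation invariant, because it depends only on $V$. Hence, in averages of translation-invariant functions, the injection can be exchanged with any sample. The estimates for $\bar S_t$ then apply to $S_t$, and the total error is at most $[6e^{\epsilon/2}+1/(4-2\epsilon)]\epsilon^2\le8\epsilon^2$.

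Part (b) follows from Eq.~(\ref{eq:slope}) and the estimates in Appendices~\ref{ap:growth} and~\ref{ap:tail}. \hfill$\square$

\subsection{Comparing to zero-noise posteriors}

For stationary $V$, the term $V(\lambda_1,\lambda_2)$ is independent of $\zeta_0$ and drops out of Eq.~(\ref{eq:def}). Conditioning on $X=\zeta_0+\zeta_1$ leaves
\begin{equation}
\Geff=\tfrac14\,\E\big[(XX^T-2I)V(X)\big]=\int V(\delta)\,\nabla\nabla\gamma(\delta)\,d\delta,
\label{eq:stat}
\end{equation}
where $\gamma\propto e^{-|\delta|^2/4}$ is the density of $X$. This weight is the \emph{square root} of the trial likelihood. Accordingly, let $C_\beta$ be the covariance of the density proportional to $e^{-\beta V(x,0)}$ on $\Lambda$. It is the zero-noise covariance at SNR $\sqrt\beta\,\rho$.

\begin{theorem}\label{th:root}
Let $V$ be stationary. In the setting of Theorem~\ref{th:main}(a),
\begin{equation}
\big\|\Sigma-\tfrac12C_{1/2}\big\|\le8\,\epsilon^2 .
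\end{equation}
In the setting of Theorem~\ref{th:main}(b), Eq.~(\ref{eq:local}) also holds with $\frac12C_{1/2}$ in place of $\Sigma$, if $T$ is computed from the density proportional to $e^{-V/2}$.
\end{theorem}

\emph{Proof.} The densities proportional to $\gamma(x)e^{-tR(x,0)/2}$ obey Lemma~\ref{lem:interp} with $D_k$ replaced by $\frac12(kR_{k+1,0}-\sum_{i\le k}R_{i0})$, by direct differentiation. At $t=0$, half their covariance equals $I$. Its derivative there is $-\frac14\E[(XX^T-2I)R(X,0)]=I-\Geff$, as in Eq.~(\ref{eq:slope}).

The new factors are bounded by $\epsilon$ for $k=2$ and by $3\epsilon/2$ for $k=3$, so the Taylor remainder is at most $\frac34\epsilon^2e^\epsilon$. Adding the remainder $6\epsilon^2e^{\epsilon/2}$ for $\Sigma$ gives at most $8\epsilon^2$. For the last claim, Appendix~\ref{ap:growth} applies unchanged: the new coefficients are smaller, and one sample again has the law of $X$ at $t=0$. \hfill$\square$

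The usual forecast $C_1$ is less accurate. Consider a ripple of small amplitude $\tau$,
\begin{equation}
V(\delta)=\tfrac12|\delta|^2+\tau(1-\cos q\cdot\delta),
\label{eq:ripple}
\end{equation}
which is realized by $h(x)=(x,\sqrt\tau\cos q\cdot x,\sqrt\tau\sin q\cdot x)$. Theorem~\ref{th:main} and a direct expansion of $C_1$ give
\begin{equation}
\Sigma=I-\tau\,qq^Te^{-|q|^2}+O(\tau^2),\qquad C_1=I-\tau\,qq^Te^{-|q|^2/2}+O(\tau^2).
\label{eq:response}
\end{equation}
The Fisher matrix is $I+\tau qq^T$. Both conventional forecasts thus err at first order. In particular, better approximations to the zero-noise posterior cannot remove this error.

\subsection{Comparing to other fits}

A weighted least-squares fit chooses the symmetric matrix $A$ that minimizes
\[
\int W(\delta)\big[V(\delta)-c-\tfrac12\delta^TA\delta\big]^2d\delta .
\]
Here $W$ is an even probability density with finite fourth moments. The offset $c$ is either free or set to zero, the latter being the choice $P_{\max}=1$.

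\begin{theorem}\label{th:unique}
A fit satisfies $A^{-1}=\Sigma+o(\tau)$ for every ripple~(\ref{eq:ripple}) if and only if $c$ is free and $W=\gamma$ almost everywhere.
\end{theorem}

\emph{Proof.} For $W=\gamma$ and free $c$, orthogonality of Hermite polynomials shows that $A$ is the matrix in Eq.~(\ref{eq:stat}).

Conversely, the normal equations give $A=\int pVW$, where the entries of the matrix $p(\delta)$ are linear combinations of the fitting functions. The fit reproduces quadratics. By Eq.~(\ref{eq:response}), the hypothesis therefore says that
\[
\int(pW-\nabla\nabla\gamma)(1-\cos q\cdot\delta)\,d\delta=0\qquad\text{for all }q .
\]
Letting $|q|\to\infty$ shows that the even integrable function $pW-\nabla\nabla\gamma$ has zero integral. Its Fourier transform then vanishes, and so does the function. Taking the trace,
\[
W\,{\rm tr}\,p=\tfrac14(|\delta|^2-2d)\,\gamma .
\]
Since $W\ge0$, the even quadratic polynomial ${\rm tr}\,p$ changes sign across the sphere $|\delta|^2=2d$. It is therefore a nonzero multiple of $|\delta|^2-2d$. It has a constant term, so $c$ is free, and the last equation gives $W=\gamma$. \hfill$\square$

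The same conclusion holds for the limit $W$ of weights that depend on $\tau$ and converge in $L^1((1+|\delta|^4)d\delta)$, because the first-order response is then that of $W$. This covers uniform weights on a region $V<{\rm const}$, as used in~\cite{Cho13}. No choice of that region gives second-order accuracy, and neither does any fit with $P_{\max}=1$.

\section{Results}
\label{sec:results}

\subsection{Smooth waveforms}

Let $h=\rho u$, where $u$ is $C^3$ on a compact convex set $\Lambda$ with $\lambda_0$ in its interior. Assume that $u(\lambda)\ne u(\lambda_0)$ for $\lambda\ne\lambda_0$, and that the Fisher matrix at $\lambda_0$ is nonsingular. Take it as the trial matrix. Assume also that the first derivatives of the Fisher matrix vanish at $\lambda_0$, in the coordinates in which the prior is flat. This last condition is automatic for stationary $V$. We claim that
\begin{equation}
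\|\Sigma-\Geff^{-1}\|=O(\rho^{-4}).
\label{eq:smooth}
\end{equation}

Indeed, the last condition implies $(\partial_iu|\partial_j\partial_ku)=0$ at $\lambda_0$, so $V$ has no cubic term. With $R$ extended by zero, Eq.~(\ref{eq:env}) holds with $r(|x|)=K\rho^{-2}|x|^4$ for some constant $K$. By compactness, $V(x,0)/|x|^2$ and $\nu(x)$ are bounded below, uniformly for large $\rho$. Take $b^2$ to be a large multiple of $\ln\rho$. Then $r_b$ is bounded, and each term in Eq.~(\ref{eq:local}) is $O(\rho^{-4})$. Since $\Geff-I=O(\rho^{-2})$, Eq.~(\ref{eq:smooth}) follows. For stationary $V$ the same argument applies to $\frac12C_{1/2}$.

A pure phase, $h=\rho(\cos\phi,\sin\phi)$, provides an independent check. For data $s$, the posterior is a von Mises distribution of concentration $k=\rho|s|$, with variance $1/k+1/(2k^2)+\cdots$. Since $\E|s|^{-1}=\rho^{-1}+\frac12\rho^{-3}+\cdots$, the mean variance is $\rho^{-2}+\rho^{-4}+\cdots$. Equation~(\ref{eq:stat}) gives $\Geff=\rho^2e^{-1/\rho^2}$, in agreement. Table~\ref{tab:phase} compares the methods.

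\begin{table}[h]
\begin{tabular}{l|c}
method & $\alpha$\\ \hline
Fisher matrix & $0$\\
uniform fit on $1-P<1/\rho^2$, with $P_{\max}=1$ & $5/42$\\
uniform fit on $1-P<1/\rho^2$, with $P_{\max}$ free & $1/7$\\
zero-noise posterior & $1/2$\\
$\Geff^{-1}$, or $\frac12C_{1/2}$ & $1$\\ \hline
exact & $1$
\end{tabular}
\caption{{\bf Forecasts for a pure phase.} Each method gives a variance $\rho^{-2}[1+\alpha\rho^{-2}+O(\rho^{-4})]$. The two uniform fits follow by projecting $\phi^4$ onto the fitting functions on $|\phi|<a\simeq\sqrt2/\rho$. The coefficient of $\phi^2$ is $5a^2/7$ without an offset and $6a^2/7$ with one.\label{tab:phase}}
\end{table}

For smooth signals the correction of relative order $\rho^{-2}$ can also be obtained from derivative expansions~\cite{Val08}. The next example is beyond their reach.

\subsection{Abruptly terminated waveforms}

If an inspiral ends in band at a frequency $f_{\rm cut}(\lambda)$, its mismatch has a cusp and its Fisher matrix is infinite. We adopt the leading-order model of~\cite{Ohm13,Man14}, with a flat prior on $\mathbb R^d$:
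\begin{equation}
V(\delta)=\tfrac12\delta^T\Gamma\delta+|e\cdot\delta|,\qquad
e=\frac12\,\frac{d\rho^2}{df}\bigg|_{f_{\rm cut}}\nabla f_{\rm cut},\qquad\kappa^2=e^T\Gamma^{-1}e .
\end{equation}
Here $\Gamma$ is the Fisher matrix computed without regard to the cutoff. The second derivative of the cusp is a delta function, so Eq.~(\ref{eq:stat}) gives, in the original coordinates,
\begin{equation}
\Geff=\Gamma+\frac{ee^T}{\sqrt\pi\,\kappa}.
\end{equation}
Theorem~\ref{th:main}(b), with $r(|x|)=2\kappa|x|$ and $b\to\infty$, shows that the relative error is $O(\kappa^2)$. The cutoff thus lowers the mean posterior variance of $f_{\rm cut}$ by the fraction $\kappa/\sqrt\pi+O(\kappa^2)$. The zero-noise likelihood used in~\cite{Man14} gives $\kappa\sqrt{2/\pi}$, which is too large by a factor $\sqrt2$.

The opposite limit, a pure cusp $V=|\delta|/2$, lies outside our theorems, but its exact variance is known to be $16\zeta(3)\simeq19.2$~\cite{Rub95}. There the zero-noise posterior gives $C_1=8$, while $\frac12C_{1/2}=16$.

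\subsection{Higher harmonics}

Suppose first that the harmonics are mutually orthogonal, with fixed amplitudes and with phases $\Psi_k(f)$ linear in the parameters. Put $q_k(f)=\nabla\Psi_k(f)$, and let $d\rho_k^2(f)$ be the power in harmonic $k$. Then $V=\sum_k\int(1-\cos q_k\cdot\delta)\,d\rho_k^2$, and
\begin{equation}
\Geff=\sum_k\int q_kq_k^T\exp\big(-q_k^T\Gamma^{-1}q_k\big)\,d\rho_k^2 .
\end{equation}
Each contribution to the Fisher matrix is damped according to the variance of its own phase. A harmonic adds little to $\Geff$ unless its phase is known to about a radian.

Theorem~\ref{th:stab} also gives a bound that needs none of these approximations. Split $h=h_e+h_o$ into parts that are even and odd under the shift $\phi\to\phi+\pi$ of the orbital phase. The odd part contains the first and third harmonics, which are the leading amplitude corrections. Put $\rho_o=\sup\|h_o\|$ and $\omega=\sup|(h_e(\lambda)|h_o(\lambda'))|$.

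\begin{theorem}\label{th:odd}
In the setting of Theorem~\ref{th:stab}, let the prior and $\theta$ be invariant under $\phi\to\phi+\pi$. Then
\begin{equation}
\exp\big[-4\omega-\tfrac12\min(\rho_o^2,\rho_o^4)\big]\,\bar S[h_e]\le\bar S[h]\le e^{4\omega}\,\bar S[h_e].
\end{equation}
\end{theorem}

\emph{Proof.} The mismatches of $h$ and $h_e\oplus h_o$ differ by a cross term of range at most $8\omega$. By Theorem~\ref{th:stab}, we may pass to the latter family at the cost of a factor $e^{\pm4\omega}$. The upper bound follows because extra data cannot increase $\bar S$.

Condition on the even data, and let $\av{\cdot}$ be the resulting posterior, which is invariant under the shift. For invariant functions, the likelihood of the odd data $y$ can be replaced by $\ell=e^{-\|h_o\|^2/2}\cosh(y|h_o)$. Let $\E_0$ average over pure noise $y$. The mean final variance is
\[
\E_0\min_c\av{(\theta-c)^2\ell}=\av{Q\;\E_0\big[\ell_1\ell_2/\av{\ell}\big]}.
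\]
The left side is at least $e^{-\rho_o^2/2}v$, since $\cosh\ge1$. Also $\ln\cosh z\ge z^2/2-z^4/12$, so $\E_0\ln\ell\ge-\rho_o^4/4$, while $\E_0\ln\av{\ell}\le\ln\E_0\av{\ell}=0$. By Jensen's inequality the right side is at least $e^{-\rho_o^4/2}v$. \hfill$\square$

When the cross overlaps are negligible, weak odd harmonics therefore improve masses and spin magnitudes only at order $\rho_o^4$, however loud the dominant harmonic is. For an odd quantity such as $\cos\phi$, Eq.~(\ref{eq:first}) gives the first-order gain $\E\|\av{\xi h_o}\|^2$, which scales as $\rho_o^2$. This extends the finding of~\cite{Cho13}, that these harmonics mainly measure orientation, from selected binaries to all binaries with weak odd harmonics. The bound is informative for $\rho_o\lesssim1$ and $\omega\ll1$.

\section{Conclusions}

In this paper we have shown that the noise-averaged posterior covariance is stable under uniformly small changes of the ambiguity function, with optimal constants. We have also constructed an effective Fisher matrix, Eq.~(\ref{eq:def}), whose error is of second order in the fit residual.

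For stationary ambiguity functions, our results suggest two changes to current practice. Quadratic fits should leave $P_{\max}$ free and weight points by the square root of the fitted likelihood. Zero-noise forecasts of the mean posterior covariance should be run at $\rho/\sqrt2$, and the covariance halved.

These results have limits. Theorems~\ref{th:main} and~\ref{th:root} assume a flat prior and an approximately quadratic peak, so they do not describe parameters that the data leave unconstrained. The constants in Eq.~(\ref{eq:local}) are not optimized, and we do not expect them to give a tight numerical guarantee at $\rho\simeq10$. Finally, if the Fisher matrix varies at first order in the chosen coordinates, the residual is $O(1/\rho)$ and our bound is only $O(\rho^{-2})$. Better accuracy then requires the further terms given in Appendix~\ref{ap:growth}.

\appendix

\section{The interpolation identity}
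\label{ap:interp}

First let the parameter set be finite. By Eq.~(\ref{eq:L}), the vector $H_a=\ln L_a$ is Gaussian. Its covariance has $t$ derivative $\Delta_{ab}=R_{a0}+R_{b0}-R_{ab}$, and its mean has derivative $-\Delta_{aa}/2$. For a function $\Psi$ of $H$ with bounded first and second derivatives, Gaussian integration by parts gives
\[
\frac d{dt}\E\Psi=\frac12\sum_{a,b}\Delta_{ab}\,\E\frac{\partial^2\Psi}{\partial H_a\partial H_b}-\frac12\sum_a\Delta_{aa}\,\E\frac{\partial\Psi}{\partial H_a}
=\frac12\sum_{a,b}\Delta_{ab}\,\E\Big[L_aL_b\frac{\partial^2\Psi}{\partial L_a\partial L_b}\Big].
\]
With prior weights $\pi_a$, take $\Psi=\av{F}=Z^{-k}\sum F\prod_{i\le k}\pi_{a_i}L_{a_i}$, where $Z=\sum_a\pi_aL_a$. Either none, one or both of the derivatives act on $Z^{-k}$. The result is the average of $F$ times
\[
\sum_{1\le i<j\le k}\Delta_{ij}-k\sum_{i=1}^k\Delta_{i,k+1}+\frac{k(k+1)}2\Delta_{k+1,k+2}.
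\]
Substituting $\Delta$, and exchanging samples $k+1$ and $k+2$ in the term $R_{k+2,0}$, gives Eq.~(\ref{eq:D}).

The same calculation covers signals that take finitely many values, after $F$ is averaged over each level set. In general, approximate both families pointwise by uniformly bounded, finitely valued ones. The likelihoods converge in $L^1$ of noise and prior, so the posteriors converge in total variation, in probability. The residuals converge pointwise and boundedly. The identity, integrated in $t$, passes to the limit, and its integrand is continuous in $t$.

\section{Growing residuals and flat priors}
\label{ap:growth}

Let $\Phi_t^B$ refer to the flat prior on the ball $B=\{|x|\le b\}$, where Lemma~\ref{lem:interp} applies. The corresponding posterior is the full posterior conditioned on $B$. The coefficients of $D_k$ sum to zero, so Eq.~(\ref{eq:env}) gives
\begin{equation}
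|D_k|\le\sum_ic_i\,r(|x_i|),\qquad c_i\ge0,\qquad\sum_ic_i=2k(k+1).
\label{eq:Denv}
\end{equation}
For nonnegative nondecreasing functions $G_j$ and any sample indices $i_j$, Chebyshev's association inequality gives
\begin{equation}
\Big\langle\prod_jG_j(|x_{i_j}|)\Big\rangle\le\Big\langle\prod_jG_j(|x|)\Big\rangle .
\label{eq:cheb}
\end{equation}

\emph{Moments.} For such a function $G$ of $|x|$, these two inequalities give $d\Phi_t^B[G]/dt\le4\Phi_t^B[Gr]$. Hence $\Phi_t^B[Ge^{4(s-t)r}]$ is nonincreasing for $0\le t\le s\le1$. At $t=0$ an unconditioned sample has the law of $X$. Conditioning on $B$ makes $|x|$ stochastically smaller than $\min(|x|,b)$. Therefore
\begin{equation}
\Phi_s^B[G]\le\E\big[G(\min(|X|,b))\,e^{4r_b}\big].
\label{eq:mom}
\end{equation}

\emph{Taylor remainder.} Let $\mathbf Q=\frac12(x_1-x_2)(x_1-x_2)^T$, so that $\|\mathbf Q\|_1\le|x_1|^2+|x_2|^2$. The second derivative of $\Phi_t^B[\mathbf Q]$ is $\Phi_t^B[\mathbf QD_2D_4]$. By Eqs.~(\ref{eq:Denv}) and~(\ref{eq:cheb}), its trace norm is at most $2\cdot12\cdot40\,\Phi_t^B[|x|^2r^2]$. With Eq.~(\ref{eq:mom}),
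\begin{equation}
\big\|\Phi_1^B[\mathbf Q]-\Phi_0^B[\mathbf Q]-\Phi_0^B[\mathbf QD_2]\big\|_1\le480\,\E\big[|X|^2r_b^2e^{4r_b}\big].
\label{eq:ball}
\end{equation}

\emph{Removing the ball.} Let $F$ depend on $k$ samples. Suppose $\|F\|_1$ is bounded by a combination, of total coefficient $K$, of products as in Eq.~(\ref{eq:cheb}), each with $\prod_jG_j=G$. If $\mu$ is the posterior mass of $B$, then
\[
\av{F}-\av{F}_B=\av{F\,1_{\text{some }x_i\notin B}}-(1-\mu^k)\av{F}_B .
\]
Each term on the right has trace norm at most $kK\av{G\,1_{|x|>b}}$. For the first this follows from Eq.~(\ref{eq:cheb}). For the second, use $1-\mu^k\le k(1-\mu)$ and $\|\av{F}_B\|_1\le KG(b)$.

For $F=\mathbf Q$ we have $2kK=8$ and $G=|x|^2$. For $F=\mathbf QD_2$ we have $2kK=192$ and $G=|x|^2r$. Apply this to the three terms in Eq.~(\ref{eq:ball}). Their unconditioned values are $\Sigma$, $I$ and, by Eq.~(\ref{eq:slope}), $I-\Geff$. This proves Eq.~(\ref{eq:local}).

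\emph{The limit $b\to\infty$.} Let $\Lambda=\mathbb R^d$, and let $r$ grow at most linearly. Then Eq.~(\ref{eq:mom}) bounds every moment uniformly in $b$ and $t$. The evidence is finite almost surely, since otherwise $\av{|x|^2}_B$ would diverge with positive probability. The moments $\av{|x|^m}_B$ increase to $\av{|x|^m}$, which is therefore integrable. Hence $T\to0$. By dominated convergence, Lemma~\ref{lem:interp} holds for the flat prior and all $F$ of polynomial growth.

\emph{Higher orders.} The Taylor coefficient of order $j$ is the Gaussian integral $\Phi_0[\mathbf QD_2D_4\cdots D_{2j}]/j!$. If all orders below $j$ are kept, the same argument replaces the right side of Eq.~(\ref{eq:ball}) by $2\cdot4^j(2j+1)!!\,\E[|X|^2r_b^{\,j}e^{4r_b}]$.

\section{Distant regions of parameter space}
\label{ap:tail}

Fix $x$ with $\nu(x)\nu(0)>0$, and write $g=g(x)$. Choose a set of volume $\nu(x)$ on which $V(x,\cdot)\le1$, and let $g+a$ be the mean of $g(\cdot)$ over it. Then $\|a\|^2\le2$, and the mean of $\|g(\cdot)\|^2$ is at most $\|g\|^2+2(g|a)+2$. Define $a_0$ in the same way at the origin. Jensen's inequality gives two lower bounds on the evidence $Z=\int_\Lambda L$:
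\[
Z\ge\nu(x)\exp\big[(n|g+a)-\tfrac12\|g\|^2-(g|a)-1\big],\qquad Z\ge\nu(0)\exp\big[(n|a_0)-1\big].
\]
Divide $L(x)$ by their geometric mean and average over noise:
\[
\sqrt{\nu(x)\nu(0)}\;\E\frac{L(x)}Z\le\exp\Big[1-\tfrac18\|g\|^2+\tfrac14(g|a-a_0)+\tfrac18\|a+a_0\|^2\Big].
\]
Now $\frac14(g|a-a_0)\le\frac1{16}\|g\|^2+\frac14\|a-a_0\|^2$, and $\|a-a_0\|^2+\|a+a_0\|^2\le8$. The exponent is therefore at most $3-\|g\|^2/16=3-V(x,0)/8$. Multiplying by $|x|^2$ and integrating proves Eq.~(\ref{eq:tail}).

\end{document}
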